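\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[Embedded surfaces in Bianchi orbifolds]{The number of embedded totally geodesic surfaces in a Bianchi orbifold}
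\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An asymptotic formula is given for the number of embedded totally geodesic surfaces in the Bianchi orbifold of discriminant $\Delta$. The main term is $|\Delta|/8$ times an explicit product over ramified primes. The error term is $O(|\Delta|^{1/2+\varepsilon})$, and the exponent $1/2$ is best possible. This solves a counting problem of Jung and Reid, who placed the number of closed such surfaces between $c|\Delta|$ and $|\Delta|^{1+\varepsilon}$. When $|\Delta|$ is prime we list every embedded surface, and we prove that these span the homology generated by all immersed totally geodesic surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\cO$ be the ring of integers of an imaginary quadratic field $K$ with discriminant $\Delta$. The Bianchi group $\Gamma=\PSL_2(\cO)$ acts on hyperbolic space $\bH=\{(\zeta,t)\,|\,\zeta\in\bC,\,t>0\}$, and the orbifold $\Omega=\Gamma\backslash\bH$ contains infinitely many immersed totally geodesic surfaces. Few of them are embedded, but those few say a good deal about $\Gamma$. They lie behind Zimmert's free quotients \cite{zimmert} and the splittings of Frohman and Fine \cite{frohman}. Our aim is to find and count them.

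\begin{definition}\label{def:surface}
A \emph{surface} is the image in $\Omega$ of a hyperbolic plane $P\subset\bH$ that has finite area modulo its stabilizer in $\Gamma$. It is \emph{embedded} if $gP$ equals $P$ or is disjoint from $P$ for every $g\in\Gamma$. The number of embedded surfaces is denoted $\cE(\Gamma)$.
\end{definition}

Surfaces come from binary Hermitian forms. It matters for our statements that a form is scaled according to its values rather than its coefficients.

\begin{notation}\label{not:form}
For $a,c\in\bQ$ and $B\in K$, let $f=[a,B,c]$ be the form
$$f(x,y)=a|x|^2+\Tr(B\overline{x}y)+c|y|^2,$$
and let $D(f)=|B|^2-ac$. Call $f$ \emph{primitive} if its values on $\cO^2$ are integers with greatest common divisor $1$. If $D(f)>0$, let $P_f\subset\bH$ be the plane $f(\zeta,1)+at^2=0$, and let $S_f$ be its image in $\Omega$.
\end{notation}

If $a\neq 0$ then $P_f$ is the hemisphere with center $-B/a$ and radius $\sqrt{D(f)}/|a|$. Every surface is $S_f$ for a primitive $f$, which is unique up to sign and the action of $\SL_2(\cO)$. The surface is closed exactly when $D(f)$ is not a norm from $K$. (See Section 9.6 of \cite{maclachlan}.)

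A hyperbolic $3$-manifold of finite volume contains only finitely many closed, embedded, totally geodesic surfaces. Jung and Reid raised the problem of counting them in $\Omega$ \cite{jung}. For large $|\Delta|$ they proved that there are at least $c|\Delta|$, with $c>0$ unspecified, and at most $O(|\Delta|^{1+\varepsilon})$. They removed the $\varepsilon$ when $|\Delta|$ is prime. Lowry-Duda and Zubrilina recently found all $41$ fields for which there is no such surface, and they made the lower bound explicit: if $K=\bQ(\sqrt{-d})$ with $d\geq 10^{100}$ squarefree, there are at least $d/80000$ \cite{lowry}.

Both lower bounds come from a congruence. In the present scaling, Proposition 2.4 of \cite{lowry} says that $S_f$ is embedded if $D(f)<1/4$. The known results in the other direction come from the observation that a hemisphere of radius greater than $1/2$ crosses its translate by $1$. This only helps when $f$ takes a small nonzero value, and $f$ may have none. We use large prime values of $f$ instead, and find that the threshold $1/4$ is sharp outside of a thin family.

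Write $\Delta=\prod_{p|\Delta}\Delta_p$ as a product of prime discriminants. So $\Delta_p=\pm p\equiv 1\bmod 4$ for odd $p$, and $\Delta_2\in\{-4,8,-8\}$. Implied constants depend at most on $\varepsilon$.

\begin{theorem}\label{thm:intro}
Let $f$ be primitive with $D=D(f)>0$. If $D\leq 1/4$ then $S_f$ is embedded. If $D>1/4$ and $S_f$ is embedded, then $\Delta=-MN$ for fundamental discriminants $M>1$ and $-N$, and $4D=1+s^2/N$ for some $s\in\bZ$ with $s^2\equiv -N\bmod 4M$. There are $O(|\Delta|^{1/2+\varepsilon})$ embedded surfaces of the second kind, and
$$\cE(\Gamma)=\frac{|\Delta|}{8}\prod_{p|\Delta}\left(1+\frac{1}{\Delta_p^2}\right)+O\big(|\Delta|^{1/2+\varepsilon}\big).$$
\end{theorem}

In particular,
$$\liminf_{\Delta\to-\infty}\frac{\cE(\Gamma)}{|\Delta|}=\frac{1}{8}\hspace{0.5cm}\text{and}\hspace{0.5cm}\limsup_{\Delta\to-\infty}\frac{\cE(\Gamma)}{|\Delta|}=\frac{51}{32\pi^2}=0.1614\ldots.$$

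Surfaces of the second kind exist. Proposition \ref{prop:exceptions} gives $\gg\sqrt{|\Delta|}/\log|\Delta|$ of them for infinitely many $\Delta$. We do not decide every form in this thin family, so Theorem \ref{thm:intro} is a complete classification only when $\Delta$ has no factorization of the stated type. For example, prime discriminants have none.

\begin{corollary}\label{cor:prime}
Let $\Delta=-p$ for a prime $p$. The embedded surfaces correspond bijectively to the quadratic residues $r\bmod p$ with $0<r<p/4$. If $x^2\equiv r\bmod p$, the surface for $r$ is the image of the hemisphere with center $ix/\sqrt{p}$ and radius $\sqrt{r/p}$. With $h$ denoting the class number,
$$\cE(\Gamma)=\begin{cases}(p-3)/8 & \text{if }p\equiv 3\bmod 8,\\ (p-3)/8+h/2 & \text{if }p\equiv 7\bmod 8.\end{cases}$$
\end{corollary}

By Siegel's bound $h\gg p^{1/2-\varepsilon}$, the exponent $1/2$ in our error term cannot be lowered.

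Combined with the lower bound of Jung and Reid, Theorem \ref{thm:intro} shows that the number of closed embedded surfaces has order exactly $|\Delta|$ for all large discriminants. An asymptotic formula for closed surfaces requires a supply of small inert primes. We take these from the recent preprint \cite{openai}, which proves that Dirichlet $L$-functions have no zeros with real part greater than $7/8$. Only the following corollary depends on it.

\begin{corollary}\label{cor:closed}
All but $O(|\Delta|/\log\log|\Delta|)$ embedded surfaces are closed and orientable. So the number of closed embedded surfaces is asymptotic to the main term in Theorem \ref{thm:intro}.
\end{corollary}

Finally, an oriented surface is dual to a class in $H^1(\Gamma,\bR)$. For prime discriminants, nothing is lost by keeping only the embedded ones.

\begin{theorem}\label{thm:introspan}
If $|\Delta|$ is prime, the class of every oriented surface is a linear combination of classes of embedded surfaces. Those with $r\leq p/6$ in Corollary \ref{cor:prime} suffice.
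\end{theorem}

Section \ref{sec:2} describes the classes of primitive forms. Section \ref{sec:3} counts those with $D\leq 1/4$, which gives the lower bound in Theorem \ref{thm:intro}. The upper bound and both corollaries are proved in Section \ref{sec:4}, and Theorem \ref{thm:introspan} is proved in Section \ref{sec:5}.

\section{A complete set of invariants}\label{sec:2}

Vulakh gave representatives for the surfaces in $\Omega$ when the class group has no element of order $4$ \cite{vulakh}, and James and Maclachlan counted the surfaces of each discriminant for every $K$ \cite{james}. Theorem \ref{thm:classes} is a version of that classification adapted to Notation \ref{not:form}. We include a proof because this scaling makes it short, even at the prime $2$.

Let $\fd=(\sqrt{\Delta})$ be the different. On the rational vector space of Hermitian forms, $D$ is a quadratic form of signature $(3,1)$. Its bilinear form is
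$$\langle f,f'\rangle=D(f+f')-D(f)-D(f')=\Tr(B\overline{B'})-ac'-a'c.$$
Let $L$ be the lattice of forms with $a,c\in\bZ$ and $B\in\cO$. Its dual $L^*$ consists of forms with $a,c\in\bZ$ and $B\in\fd^{-1}$. These are exactly the forms with integer values on $\cO^2$. Note that $D(L)\subseteq\bZ$ and $D(L^*)\subseteq\Delta^{-1}\bZ$.

For $f=[a,B,c]\in L^*$, let $b(f)$ be the class of $B$ in $\fd^{-1}/\cO\cong L^*/L$. This group has order $|\Delta|$. Its $p$-part has order $|\Delta_p|$, and $|b|^2$ is well-defined modulo $\bZ$. For a rational prime $p$, let $\cO_p=\cO\otimes\bZ_p$.

The next lemma is the congruence mentioned in the introduction. It is Proposition 5.4 of \cite{jung} in a special case, and it appears in the proof of Proposition 2.4 of \cite{lowry}.

\begin{lemma}\label{lem:congruence}
If $f\in L^*$ and $g\in\SL_2(\cO)$, then $f\circ g-f\in L$. The same is true over $\cO_p$.
\end{lemma}

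\begin{proof}
If $g$ has rows $(\alpha,\beta)$ and $(\gamma,\delta)$, the middle coefficient of $f\circ g$ is $a\overline{\alpha}\beta+B\overline{\alpha}\delta+\overline{B}\overline{\gamma}\beta+c\overline{\gamma}\delta$. We have $\overline{B}\equiv -B\bmod\cO$, and conjugation is trivial on $\cO/\fd$. So this coefficient is congruent to $B(\alpha\delta-\beta\gamma)=B$ modulo $\cO$.
\end{proof}

Thus $b(f)$ and $D(f)$ are invariants of the \emph{class} of $f$, meaning its orbit under $\SL_2(\cO)$. The remaining invariants are signs.

\begin{definition}\label{def:rigid}
A pair $(b,D)$ is \emph{admissible} if $b\in\fd^{-1}/\cO$, $D>0$, and $D\equiv|b|^2\bmod\bZ$. A prime $p\,|\,\Delta$ is \emph{rigid} for $(b,D)$ if $b\subset\cO_p$ and $D\in\Delta_p\bZ_p$. It is rigid for $f$ if it is rigid for $(b(f),D(f))$.
\end{definition}

For $p\,|\,\Delta$, let $\chi_p$ be the Kronecker symbol $(\Delta_p/\,\cdot\,)$. It is a primitive character modulo $|\Delta_p|$. As a character of $\bZ_p^\times$, its kernel is the group of norms from $\cO_p^\times$.

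\begin{lemma}\label{lem:local}
Let $f$ be primitive with $D(f)>0$, and let $U_p(f)$ be the set of units among its values on $\cO_p^2$. If $p$ is rigid for $f$, then $U_p(f)$ is a coset of $\ker\chi_p$. Otherwise $U_p(f)=\bZ_p^\times$. The orbit of $f$ under $\SL_2(\cO_p)$ is determined by $b(f)$, $D(f)$, and $U_p(f)$.
\end{lemma}

\begin{proof}
Let $D=D(f)$, and fix any $B\in b(f)+\cO_p$. The set $U_p(f)$ is nonempty because $f$ is primitive. A vector at which $f$ takes a unit value $u$ is unimodular, so it is the first column of a matrix in $\SL_2(\cO_p)$. Apply this matrix and then a translation. By Lemma \ref{lem:congruence} we can reach $[u,B,(|B|^2-D)/u]$, which proves the last claim.

Multiplying this form by $u$ gives $f_0(ux,y)$, where $f_0=[1,B,|B|^2-D]$. So $U_p(f)=u^{-1}U_p(f_0)$. The set $U_p(f_0)$ contains $1$ and is stable under norms from $\cO_p^\times$. If $p\nmid\Delta$, every unit is such a norm. If $p\,|\,\Delta$, we must show that $\chi_p$ is trivial on $U_p(f_0)$ exactly when $p$ is rigid.

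First suppose $B\notin\cO_p$. Then there is $y\in\fd\cO_p$ with $\Tr(By)\notin\Delta_p\bZ_p$. For $t\in\bZ_p$ we have $f_0(1,ty)\equiv 1+t\Tr(By)\bmod\Delta_p$. These values cover every class modulo $\Delta_p$ that is $1$ modulo $\Delta_p/p$. Since $\chi_p$ is primitive, it equals $-1$ on one of them.

Now suppose $B\in\cO_p$. We may take $B=0$, so $f_0=|x|^2-D|y|^2$ with $D\in\bZ_p$. If $D\in\Delta_p\bZ_p$, each unit value is congruent to a norm modulo $\Delta_p$. If not and $p$ is odd, then $x^2-Dy^2$ represents every nonzero residue modulo $p$. If not and $p=2$, choose $y$ so that $D|y|^2$ has the same valuation as $\Delta_2/2$. Then $f_0(1,y)\equiv 1+\Delta_2/2\bmod\Delta_2$, where $\chi_2$ equals $-1$.
\end{proof}

When $p$ is rigid for $f$, let $\sigma_p(f)=\pm1$ be the value of $\chi_p$ on $U_p(f)$. We call these the \emph{signs} of $f$.

\begin{lemma}\label{lem:prime}
Let $(b,D)$ be admissible, let $\ell$ be a prime not dividing $2\Delta^2D$, and let $\xi\in\cO$ satisfy $|\xi|^2\equiv D\bmod\ell$. There exists $B\in b$ with $B\equiv\xi\bmod\ell\cO_\ell$. For any such $B$, the form $[\ell,B,(|B|^2-D)/\ell]$ is primitive with invariants $b$ and $D$, and its sign at a rigid prime $p$ is $\chi_p(\ell)$.
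\end{lemma}

\begin{proof}
Since $\ell\nmid\Delta$, the coset $b$ lies in $\cO_\ell$ and maps onto $\cO_\ell/\ell\cO_\ell$. This gives $B$. Then $|B|^2-D$ is an integer divisible by $\ell$, so the form belongs to $L^*$. It takes the value $\ell$, and it is not in $\ell L^*$ because $\ell\nmid\Delta D$. Hence it is primitive, and the value $\ell$ determines its signs.
\end{proof}

\begin{theorem}\label{thm:classes}
Classes of primitive forms with $D>0$ correspond bijectively to admissible pairs $(b,D)$ together with a sign $\sigma_p$ for each rigid prime.
\end{theorem}

\begin{proof}
Given $(b,D)$ and signs, Dirichlet's theorem provides a prime $\ell\nmid2\Delta^2D$ with $\chi_p(\ell)=\sigma_p$ for every rigid $p$. The norm maps $\cO/\ell\cO$ onto $\bZ/\ell\bZ$, so Lemma \ref{lem:prime} gives a form with these invariants.

Now suppose $f$ and $f'$ have the same invariants. By Lemma \ref{lem:local}, $f'=f\circ g_p$ with $g_p\in\SL_2(\cO_p)$ for every $p$. As indefinite quadratic forms in four rational variables, both $f$ and $f'$ represent $1$. So both are equivalent to $[1,0,-D]$ under $\SL_2(K)$, and $f'=f\circ g$ for some $g\in\SL_2(K)$.

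Let $G$ be the stabilizer of $f$ in $\SL_2$ over $K$, viewed as an algebraic group over $\bQ$. It is the norm-one group of the quaternion algebra $(\Delta,D)_{\bQ}$, which is indefinite because $D>0$. By strong approximation (Section 7.7 of \cite{maclachlan}), $G(\bQ)$ is dense in the finite adelic points of $G$. The elements $g_pg^{-1}$ form such a point. So there is $\gamma\in G(\bQ)$ with $\gamma\in\SL_2(\cO_p)g_pg^{-1}$ for all $p$. Then $\gamma g\in\SL_2(\cO)$ carries $f$ to $f'$.
\end{proof}

\begin{corollary}\label{cor:few}
For each $D>0$ there are $O(|\Delta|^\varepsilon)$ classes of primitive forms with $D(f)=D$.
\end{corollary}

\begin{proof}
For odd $p$, the map $b\mapsto|b|^2$ on the $p$-part of $\fd^{-1}/\cO$ has the form $x\mapsto ux^2/p$ with $p\nmid u$. So $D$ leaves at most two choices for the $p$-part of $b$. There are at most eight choices for the $2$-part and two for each sign.
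\end{proof}

\section{A lower bound for the number of embedded surfaces}\label{sec:3}

Two planes are said to \emph{cross} if they are distinct and have a point in common.

\begin{lemma}\label{lem:cross}
Suppose $D(f)=D(f')=D>0$. Then $P_f$ and $P_{f'}$ cross if and only if $0<D(f-f')<4D$.
\end{lemma}

\begin{proof}
The planes cross exactly when $f$ and $f'$ span a positive definite plane, which means $|\langle f,f'\rangle|<2D$. (See Lemma 3.2 of \cite{jung}.) Now use $D(f-f')=2D-\langle f,f'\rangle$.
\end{proof}

Apart from the endpoint $D=1/4$, the following is Proposition 2.4 of \cite{lowry}.

\begin{proposition}\label{prop:embedded}
If $f$ is primitive and $0<D(f)\leq1/4$, then $S_f$ is embedded. If $D(f)<1/4$, then $f$ and $-f$ are in different classes, so $S_f$ is orientable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:congruence}, $D(f-f\circ g)$ is an integer for all $g\in\SL_2(\cO)$. No integer lies strictly between $0$ and $4D(f)$, so Lemma \ref{lem:cross} gives the first claim. If $f\circ g=-f$, this integer equals $4D(f)$, which gives the second.
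\end{proof}

It remains to count these classes. The tool is a standard estimate of P\'olya--Vinogradov type. Similar sums appear in \cite{jung} and \cite{lowry}. Write $e(x)=\exp(2\pi ix)$.

\begin{notation}
Let $n$ be a product of some of the numbers $|\Delta_p|$. Let $A_n$ be the subgroup of $\fd^{-1}/\cO$ of order $n$, and let $\rho_n(r)$ be the number of $b\in A_n$ with $|b|^2\equiv r/n\bmod\bZ$.
\end{notation}

\begin{lemma}\label{lem:sum}
For any positive integer $q$ coprime to $n$,
$$\sum_{\substack{0<r\leq n/4\\ q\,|\,r}}\rho_n(r)=\frac{n}{4q}+O\big(n^{1/2+\varepsilon}\big).$$
\end{lemma}

\begin{proof}
For $b\in A_n$ we have $|b|^2\in n^{-1}\bZ/\bZ$. Thus
$$\rho_n(r)=\frac{1}{n}\sum_{k\bmod n}G(k)\,e(-kr/n),\hspace{0.5cm}\text{where}\hspace{0.5cm}G(k)=\sum_{b\in A_n}e(k|b|^2).$$
The pairing $\Tr(b\overline{b'})\bmod\bZ$ is nondegenerate on $A_n$. The odd part of $A_n$ is cyclic, and its $2$-part has order at most $8$. So
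$$|G(k)|^2=\sum_{b'\in A_n}e(k|b'|^2)\sum_{b\in A_n}e\big(k\Tr(b\overline{b'})\big)\leq n\cdot\#\{b'\,|\,kb'=0\}\leq 8n\gcd(k,n).$$

Now sum over $r$. The term $k=0$ contributes $\lfloor n/4q\rfloor$. For other $k$ the geometric sum over $r$ is $O(n/|k'|)$, where $k'\equiv kq\bmod n$ and $|k'|\leq n/2$. Since $\gcd(k,n)=\gcd(k',n)$, these terms contribute
$$\ll\sqrt{n}\sum_{1\leq k'\leq n/2}\frac{\sqrt{\gcd(k',n)}}{k'}\ll n^{1/2+\varepsilon}.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:low}
Let
$$T=\frac{|\Delta|}{4}\prod_{p|\Delta}\left(1+\frac{1}{\Delta_p^2}\right).$$
For any positive integer $q$ coprime to $\Delta$, the number of classes of primitive forms with $0<D\leq1/4$ and $q\,|\,\Delta D$ is $T/q+O(|\Delta|^{1/2+\varepsilon})$. The number of surfaces with $D\leq1/4$ is $T/2+O(|\Delta|^{1/2+\varepsilon})$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:classes}, an admissible pair accounts for as many classes as it has sets of rigid primes. So we sum over sets $R$ of primes dividing $\Delta$, and count the pairs for which every prime in $R$ is rigid.

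Let $m=\prod_{p\in R}|\Delta_p|$ and $n=|\Delta|/m$. Every prime in $R$ is rigid exactly when $b\in A_n$ and $D=r/n$ with $m\,|\,r$. In that case $q\,|\,\Delta D$ means $q\,|\,r$. By Lemma \ref{lem:sum}, the number of classes is
$$\sum_R\sum_{\substack{0<r\leq n/4\\ mq\,|\,r}}\rho_n(r)=\sum_R\left(\frac{|\Delta|}{4m^2q}+O\big(|\Delta|^{1/2+\varepsilon}\big)\right).$$
There are $O(|\Delta|^\varepsilon)$ sets $R$, so the first claim follows.

Surfaces are orbits of $f\mapsto-f$ on classes. By Proposition \ref{prop:embedded} and Corollary \ref{cor:few}, this involution fixes $O(|\Delta|^\varepsilon)$ of the classes with $D\leq1/4$. So the second claim is the case $q=1$.
\end{proof}

\section{An upper bound for the number of embedded surfaces}\label{sec:4}

Suppose $D>1/4$, and we wish to show that $S_f$ crosses itself. If $f$ represents $1$, some lift of $S_f$ has radius $\sqrt{D}$ and crosses its translate by $1$. The plan is to reproduce this picture at a smaller scale. We look for two hemispheres of radius $\sqrt{D}/\ell$ whose centers differ by $1/\ell$, where $\ell$ is a large prime. There is no need to find a matrix carrying one to the other, because Theorem \ref{thm:classes} recognizes both as lifts of $S_f$.

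The prime $\ell$ must match the signs of $f$, and it must satisfy one more quadratic condition for the two hemispheres to exist. So the plan only fails if these requirements contradict each other.

\begin{lemma}\label{lem:key}
Let $f$ be primitive with $D=D(f)>0$, and suppose $S_f$ is embedded. For each integer $j$ with $0<j^2<4D$, there is a set $R_j$ of rigid primes such that
\begin{equation}\label{eq:key}
|\Delta|(4D-j^2)\in(\bQ^\times)^2\prod_{p\in R_j}\Delta_p\hspace{0.5cm}\text{and}\hspace{0.5cm}\prod_{p\in R_j}\sigma_p(f)=-1.
\end{equation}
The set $R_j$ contains every rigid $p$ for which $4/j^2\in\bZ_p$.
\end{lemma}

\begin{proof}
Let $m$ be the positive integer $|\Delta|(4D-j^2)=\Delta(j^2-4D)$, and suppose no set satisfies (\ref{eq:key}). The numbers $\Delta_p$ are independent modulo squares. So either $m$ is independent of those with $p$ rigid, or it is a square times a product of them over which the signs multiply to $1$. In both cases Dirichlet's theorem gives a prime $\ell\nmid2\Delta^2D$ with
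$$\left(\frac{m}{\ell}\right)=1\hspace{0.5cm}\text{and}\hspace{0.5cm}\chi_p(\ell)=\sigma_p(f)\text{ for all rigid }p.$$

The first condition gives $y\in\bZ$ with $\Delta y^2\equiv j^2-4D\bmod\ell$. Take $\xi\in\cO$ congruent to $(j+y\sqrt{\Delta})/2$ modulo $\ell$. Then $\xi$ and $\xi-j$ both have norm congruent to $D$. Choose $B\in b(f)$ with $B\equiv\xi\bmod\ell\cO_\ell$. By Lemma \ref{lem:prime}, the forms
$$f_1=\left[\ell,\,B,\,\frac{|B|^2-D}{\ell}\right]\hspace{0.5cm}\text{and}\hspace{0.5cm}f_2=\left[\ell,\,B-j,\,\frac{|B-j|^2-D}{\ell}\right]$$
are primitive with the same invariants as $f$. So both belong to the class of $f$ by Theorem \ref{thm:classes}. But $D(f_1-f_2)=j^2$, so their planes cross by Lemma \ref{lem:cross}. This contradiction proves (\ref{eq:key}).

For the last claim, write $m=j^2\Delta u$ with $u=1-4D/j^2$. If $p$ is rigid and $4/j^2\in\bZ_p$, then $u\in1+\Delta_p\bZ_p$. So $\bQ_p(\sqrt{u})$ is unramified over $\bQ_p$, even when $p=2$. Since $p$ ramifies in $K$, it ramifies in $\bQ(\sqrt{m})$. Hence $p\in R_j$.
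\end{proof}

\begin{theorem}\label{thm:up}
Let $f$ be primitive with $D=D(f)>1/4$, and suppose $S_f$ is embedded. Let $M$ be the product of $\Delta_p$ over all rigid primes, and let $N=|\Delta|/M$. Then $M>1$, the signs of $f$ multiply to $-1$, and $N(4D-1)=s^2$ for some $s\in\bZ$ with $s^2\equiv-N\bmod4M$. There are $O(|\Delta|^{1/2+\varepsilon})$ classes of such $f$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:key}, $R_1$ is the set of all rigid primes. So (\ref{eq:key}) shows that $M$ is positive, that the signs multiply to $-1$, and that $N(4D-1)$ is the square of a rational number $s>0$. In particular there is a rigid prime, so $M>1$. Now $\Delta D\in\bZ$, and $D\in\Delta_p\bZ_p$ for each $p\,|\,M$. Thus $ND$ is an integer divisible by $M$. It follows that $s\in\bZ$ and $s^2+N=4ND\equiv0\bmod4M$.

To count the classes, fix one of the $O(|\Delta|^\varepsilon)$ possible values of $M$. If $D\leq1$ then $s\leq\sqrt{3N}$. If $D>1$, Lemma \ref{lem:key} also applies with $j=2$, and $R_2$ is again the set of all rigid primes. So $N(4D-4)=t^2$ for a positive integer $t$. Then $(s-t)(s+t)=3N$, which leaves $O(|\Delta|^\varepsilon)$ choices for $s$. Since $M$ and $s$ determine $D$, Corollary \ref{cor:few} completes the proof.
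\end{proof}

Theorem \ref{thm:intro} now follows from Proposition \ref{prop:embedded} and Theorems \ref{thm:low} and \ref{thm:up}.

The exceptions allowed by Theorem \ref{thm:up} do occur. They are embedded because of quadratic reciprocity, in the manner of spinor exceptions for ternary quadratic forms \cite{schulze}.

\begin{proposition}\label{prop:exceptions}
Let $\Delta=-5p$ for a prime $p\equiv19\bmod20$. Let $s<\sqrt{p}$ be a positive integer whose prime divisors are all $\pm1\bmod5$, and let $D=(1+s^2/p)/4$. There is a primitive $f$ with $D(f)=D$ for which $5$ is rigid and $\sigma_5(f)=-1$. For any such $f$, the surface $S_f$ is embedded.
\end{proposition}

\begin{proof}
The elements of $\fd^{-1}\cap\cO_5$ with trace $1$ are $B=1/2+5z/(2\sqrt{\Delta})$ for odd integers $z$. They satisfy
\begin{equation}\label{eq:five}
|B|^2-D=\frac{5z^2-s^2}{4p}.
\end{equation}
Since $s$ is odd and $5$ is a square modulo $p$, we can choose $z$ to make this an integer. Then $(B+\cO,D)$ is admissible, and $5$ is rigid because $s^2+p\equiv0\bmod5$. So Theorem \ref{thm:classes} gives $f$.

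Suppose $S_f$ is not embedded. As $4D<2$, Lemmas \ref{lem:congruence} and \ref{lem:cross} give $f'$ in the class of $f$ such that $X=f-f'\in L$ has $D(X)=1$. From $D(f-X)=D(f)$ we get $\langle f,X\rangle=1$. The form $X$ is primitive because $\Delta$ is squarefree and $D(L^*)\subseteq\Delta^{-1}\bZ$. It has $b(X)=0$ and no rigid primes, and the same is true of $[0,1,0]$. So by Theorem \ref{thm:classes} we may move $f$ within its class to assume $X=[0,1,0]$.

Now $f=[a,B,c]$ with $\Tr(B)=\langle f,X\rangle=1$. By (\ref{eq:five}), $4pac=5z^2-s^2$ for some odd $z$. The right-hand side is $4\bmod8$ and is not divisible by $5$, so $a$ is coprime to $10$. A prime dividing $a$ either divides $s$ or has $5$ as a quadratic residue. In both cases it is $\pm1\bmod5$. Therefore $\sigma_5(f)=\chi_5(a)=1$, a contradiction.
\end{proof}

Prime values of $s$ alone give $\gg\sqrt{|\Delta|}/\log|\Delta|$ such surfaces for large $p$.

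The smallest example is $\Delta=-95$ and $s=1$. The forms $[0,5/\sqrt{-95},c]$ with $c=1$ and $c=2$ have the same $b$, and both have $D=5/19$. Their signs at $5$ are $1$ and $-1$, and their planes lie vertically over the lines $\Im(\zeta)=c\sqrt{95}/10$. The first surface crosses itself by Theorem \ref{thm:up}. The second is embedded.

\begin{proof}[Proof of Corollary \ref{cor:prime}]
The only prime discriminant dividing $\Delta$ is negative, so Theorem \ref{thm:up} allows no embedded surface with $D>1/4$. Elements of $\fd^{-1}/\cO$ are represented by $x/\sqrt{\Delta}$ with $x\in\bZ/p\bZ$. The admissible pairs with $D\leq1/4$ have $D=r/p$, where $r\equiv x^2\bmod p$ and $0<r<p/4$. They have no rigid prime. So each gives one class, that of $[1,x/\sqrt{\Delta},(x^2-r)/p]$, and negation exchanges $x$ with $-x$. This proves the first two claims.

There are $(p-3)/4$ integers between $0$ and $p/4$. By a formula of Dirichlet (see \cite{berndt}), their Legendre symbols sum to $0$ if $p\equiv3\bmod8$ and to $h$ if $p\equiv7\bmod8$.
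\end{proof}

For $\Delta=-43$ the residues are $r=1$, $4$, $6$, $9$, and $10$. So there are exactly five embedded surfaces. Only $6$ and $10$ fail to be norms, so exactly two are closed.

\begin{proof}[Proof of Corollary \ref{cor:closed}]
By Corollary \ref{cor:few}, Proposition \ref{prop:embedded}, and Theorem \ref{thm:up}, it suffices to bound the number of classes for which $D\leq1/4$ and $D$ is a norm. We use Tur\'an's variance method.

Let $\cP$ be the set of inert primes up to $|\Delta|^{1/10}$. Let $w(f)$ be the number of $\ell\in\cP$ that divide $\Delta D(f)$ exactly once. If $D(f)$ is a norm then $w(f)=0$. Set $\theta_\ell=1/\ell-1/\ell^2$ and $W=\sum_{\ell\in\cP}\theta_\ell$. Expand the square below and apply Theorem \ref{thm:low} with $q$ dividing $(\ell\ell')^2$. Summing over classes with $D\leq1/4$, we get
$$\sum_f(w(f)-W)^2=T\sum_{\ell\in\cP}\theta_\ell(1-\theta_\ell)+O\big(|\Delta|^{7/10+\varepsilon}\big).$$
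So if $W\geq1$, the number of classes with $w(f)=0$ is $O(|\Delta|/W)$.

Let $\chi=(\Delta/\,\cdot\,)$. By \cite{openai}, $L(s,\chi)$ has no zero with $\Re(s)>7/8$. The explicit formula (Chapter 19 of \cite{davenport}) then gives $\sum_{\ell\leq x}\chi(\ell)\log\ell\ll x^{7/8}\log^2(|\Delta|x)$. By partial summation, the sum of $\chi(\ell)/\ell$ over $(\log|\Delta|)^{16}<\ell\leq|\Delta|^{1/10}$ is bounded. So is the sum of $1/\ell$ over ramified primes in this range. Mertens' theorem now gives $W\geq(1/2+o(1))\log\log|\Delta|$.
\end{proof}

So far we have only used $j=1$ and $j=2$ in Lemma \ref{lem:key}. Three more values give a bound on $D$ that does not depend on the field.

\begin{corollary}\label{cor:absolute}
There is an absolute constant $C$ such that $D(f)\leq C$ whenever $f$ is primitive and $S_f$ is embedded.
\end{corollary}

\begin{proof}
Suppose $4D>25$. The sets $R_1,\dots,R_5$ can differ only in the primes $2$, $3$, and $5$. So by (\ref{eq:key}), there are $y_j\in\bQ$ and positive divisors $c_j$ of $30$ with
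$$4D-j^2=c_jy_j^2(4D-1)\hspace{0.5cm}\text{for }j=2,3,4,5.$$
For each choice of the $c_j$, these equations define a geometrically connected $(\bZ/2\bZ)^4$-cover of the $D$-line with five branch points. It has genus $5$, so it has finitely many rational points by Faltings' theorem \cite{faltings}.
\end{proof}

\section{A spanning set for homology}\label{sec:5}

Orient $P_f$ by the normal that points to the side where $f(\zeta,1)+at^2$ is positive, and let $\Gamma_f$ be the stabilizer of $f$. For a closed $2$-form $\omega$ with compact support on $\Omega$, set
$$\lambda_\omega(f)=\int_{\Gamma_f\backslash P_f}\omega.$$
By Poincar\'e duality, $\omega\mapsto\lambda_\omega(f)$ defines a class $[f]\in H^1(\Gamma,\bR)$. It depends only on the class of $f$. We have $[-f]=-[f]$, and $[nf]=[f]$ for $n>0$.

Kudla and Millson showed that sums of these periods are Fourier coefficients of modular forms of weight $2$. Such a form is determined by its coefficients up to exponent $1/6$, and $1/6$ is below our threshold of $1/4$. (A related use of totally geodesic surfaces, bounding the complexity of base change classes as the level grows, is in \cite{bergeron}.)

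Here is the precise statement. Let $\Lambda$ be a $\Gamma$-invariant lattice of forms, and let $\kappa>0$ be a rational number with $\kappa D(\Lambda)\subseteq\bZ$. Let $\Lambda^*$ be its dual under $\kappa\langle\,\cdot\,,\cdot\,\rangle$. Fix a torsion-free congruence subgroup $\Gamma'\subseteq\Gamma$ that acts trivially on $\Lambda^*/\Lambda$. For $\mu\in\Lambda^*/\Lambda$ and $D>0$, let
\begin{equation}\label{eq:coefficient}
c(\mu,D)=\sum_{\substack{f\in\mu\bmod\Gamma'\\ D(f)=D}}[\Gamma_f:\Gamma'_f]\,\lambda_\omega(f).
\end{equation}
Then the series $\sum_Dc(\mu,D)e(\kappa D\tau)$ are the components of a holomorphic cusp form $\Theta(\tau)$ of weight $2$ for the Weil representation of $\SL_2(\bZ)$ on $\bC[\Lambda^*/\Lambda]$, which is unitary. This is the theorem of \cite{kudla} in signature $(3,1)$. See Theorem 5.1 of \cite{bruinier} for the vector-valued formulation.

\begin{lemma}\label{lem:valence}
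If $\lambda_\omega(f)=0$ for all $f\in\Lambda^*$ with $0<\kappa D(f)\leq1/6$, then every $c(\mu,D)$ is zero.
\end{lemma}

\begin{proof}
Let $\eta$ be Dedekind's function. Then $\eta^4$ has weight $2$, a unitary multiplier, order $1/6$ at infinity, and no other zeros. So $\|\Theta/\eta^4\|^2$ is subharmonic and invariant under $\SL_2(\bZ)$. By hypothesis it tends to $0$ at the cusp. It therefore vanishes by the maximum principle.
\end{proof}

The following contains Theorem \ref{thm:introspan}.

\begin{theorem}\label{thm:span}
Let $V\subseteq H^1(\Gamma,\bR)$ be spanned by $[f]$ for primitive $f$ with $0<D(f)\leq1/6$. For every admissible pair $(b,D)$, the sum of $[f]$ over primitive classes with invariants $b$ and $D$ lies in $V$. If $|\Delta|$ is prime, then every $[f]$ lies in $V$.
\end{theorem}

\begin{proof}
Let $\omega$ be such that $\lambda_\omega(f)=0$ for all primitive $f$ with $0<D(f)\leq1/6$. Let $Z(b,D)$ be the sum of $\lambda_\omega(f)$ over primitive classes with invariants $b$ and $D$. By duality, the first claim follows if $Z(b,D)$ is always zero.

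Take $\Lambda=L$ and $\kappa=1$. Lemma \ref{lem:valence} applies because each nonzero element of $L^*$ is a positive integer times a primitive form. Since $\Gamma$ preserves every coset of $L$, (\ref{eq:coefficient}) becomes
$$0=c(b,D)=[\Gamma:\Gamma']\sum_{n\geq1}\sum_{nb'=b}Z(b',D/n^2).$$
Thus $Z(b,D)=0$ by induction on the integer $|\Delta|D$.

Now let $\Delta=-p$. If $p$ is not rigid for a primitive form $f$, the sum in the first claim has one term, so $[f]\in V$. We will show that $[f]=0$ when $p$ is rigid. Let $\omega$ be arbitrary, and take $\Lambda=pL^*$ and $\kappa=1/p$. Then $\Lambda^*=L$.

To apply Lemma \ref{lem:valence}, consider $nf_0\in L$ with $f_0$ primitive and $0<D(nf_0)<p$. If $b(f_0)\neq0$ then $p\,|\,n$, which forces $D(nf_0)\geq p$. So $b(f_0)=0$, and $D(f_0)$ is an integer less than $p$. In particular $p$ is not rigid. By Theorem \ref{thm:classes}, $-f_0$ is in the class of $f_0$, so $\lambda_\omega(f_0)=0$. Thus every $c(\mu,D)$ is zero.

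Suppose $p$ is rigid for a primitive $f$ with $\lambda_\omega(f)\neq0$, and take $D=D(f)$ minimal. Note that $f\in L$. Let $f'\in f+\Lambda$ have $D(f')=D$. The values of $f'$ are congruent to those of $f$ modulo $p$. So $f'=nf_0$ with $f_0$ primitive, $n>0$, and $p\nmid n$, and it follows that $p$ is rigid for $f_0$. If $n>1$ then $\lambda_\omega(f')=0$ by minimality. If $n=1$ then $f'$ has the same sign as $f$, so it is in the class of $f$. Therefore $c(f+\Lambda,D)$ is a positive multiple of $\lambda_\omega(f)$, a contradiction.
\end{proof}

\end{document}
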